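\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{{\sf Rep}}
\DeclareMathOperator{\modd}{{\sf mod}}
\DeclareMathOperator{\stmod}{{\sf stmod}}
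\DeclareMathOperator{\StMod}{{\sf StMod}}
\DeclareMathOperator{\st}{{\sf st}}
\DeclareMathOperator{\St}{{\sf St}}
\DeclareMathOperator{\drin}{{\sf Z}}
\newcommand{\Vect}{{\sf Vec}}
\newcommand{\sVec}{{\sf sVec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf 1}
\newcommand{\cohom}{\operatorname{H}^\bullet}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}

\begin{document}

\title[Braided categories and the spectra of their centers]{Braided Tensor Categories with the Same Balmer Spectrum as Their Drinfeld Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

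\begin{abstract}
For a finite tensor category $\mathbf C$, Vashaw constructed a map $f$ from the Balmer spectrum of the stable category of $\mathbf C$ to that of its Drinfeld center, and gave a sufficient condition for $f$ to be a homeomorphism when $\mathbf C$ is braided. We classify, in every characteristic, the braided categories for which $f$ is a homeomorphism. They are exactly the equivariantizations of braided fusion categories of nonzero global dimension by finite groups $G$, and both spectra are then $\operatorname{Proj}\operatorname{H}^\bullet(G,\Bbbk)$. We also compute $f$ throughout the Morita class of any such category, where it is governed by a subgroup of $G$. For an arbitrary finite-dimensional Hopf algebra, we show that surjectivity of $f$ forces cosemisimplicity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $p\geq 0$. The thick ideals of the stable category $\st(\bC)$ of a finite tensor category $\bC$ over $\kk$ are organized by its Balmer spectrum $\Spc\st(\bC)$ \cite{Balmer1,NVY1}. The model computation is that of a finite group $G$, where the spectrum is $\Proj\cohom(G,\kk)$ \cite{BCR,Balmer1}. A cohomological description is conjectured for every $\bC$ \cite{NVY3}.

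The Drinfeld center $\drin(\bC)$ is a braided finite tensor category with a forgetful functor $F:\drin(\bC)\to\bC$. Vashaw \cite{Vashaw} showed that taking preimages under $F$ gives a continuous map
\[
f:\Spc\st(\bC)\longrightarrow\Spc\st(\drin(\bC)).
\]
His main comparison theorem \cite[Theorem C]{Vashaw} states that $f$ is a homeomorphism if $\bC$ is braided and has \emph{Property (*)}, meaning that $F$ reflects projectivity of objects of $\Ind(\drin(\bC))$. He obtained this conclusion for cosemisimple quasitriangular Hopf algebras and, by a separate argument, for certain Benson--Witherspoon Hopf algebras \cite[Theorem D]{Vashaw}.

The comparison theorem does not say which categories satisfy its hypothesis or its conclusion, and it does not identify the common spectrum. Other work shows that the center can have the larger geometry. This happens for the doubles of Frobenius kernels studied by Friedlander--Negron \cite{FN}. In characteristic zero, Negron--Plavnik \cite{NPl} showed that passing to the center doubles the Krull dimension of cohomology for braided categories with finitely generated cohomology and semisimple M\"uger center.

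This paper gives a complete answer in the braided case, with no assumption on the characteristic, the M\"uger center, or the cohomology. Section \ref{s:prelim} collects the background. In Section \ref{s:main} we prove the following.

\begin{introtheorem}[See Theorem \ref{t:main} and Corollary \ref{c:main}]\label{A}
For a braided finite tensor category $\bC$, the following are equivalent.
\begin{enumerate}
\item The map $f$ is surjective.
\item The map $f$ is a homeomorphism.
\item The category $\bC$ has Property (*).
\item There is a braided equivalence $\bC\simeq\bB^G$, where $G$ is a finite group acting on a braided fusion category $\bB$ of nonzero global dimension.
\end{enumerate}
In this case $\bC$ and $\drin(\bC)$ both have cohomology ring $\cohom(G,\kk)$, and
\[
\Spc\st(\bC)\cong\Spc\st(\drin(\bC))\cong\Proj\cohom(G,\kk).
\]
For both categories, thick ideals correspond to specialization-closed subsets of this space, and localizing ideals of the big stable category correspond to arbitrary subsets. If $p=0$, the conditions hold if and only if $\bC$ is semisimple.
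\end{introtheorem}

The main task is to produce a finite group from a hypothesis on prime ideals. We show that surjectivity of $f$ forces the projective cover $P$ of the unit of $\drin(\bC)$ to have trivial double braiding with itself. This condition on $P$ makes sense for every $\bC$, it is Morita invariant, and it suffices to compute $f$.

\begin{introtheorem}[See Theorems \ref{t:tannakian} and \ref{t:image}]\label{B}
Let $\bC$ be a finite tensor category, not necessarily braided, such that $c_{P,P}^2=\id$. Then the tensor subcategory generated by $P$ is $\Rep(G)$ for a finite group $G$, and $\Spc\st(\drin(\bC))\cong\Proj\cohom(G,\kk)$. There is a subgroup $K\leq G$ such that $f$ is a homeomorphism onto the image of
\[
\Proj\cohom(K,\kk)\longrightarrow\Proj\cohom(G,\kk).
\]
For $p>0$, the map $f$ is surjective if and only if $K$ contains a conjugate of every elementary abelian $p$-subgroup of $G$.
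\end{introtheorem}

To find $G$, we use the factorizability of $\drin(\bC)$ to show that the symmetric category generated by $P$ has \'etale fundamental group in the sense of Deligne \cite{Deligne1}. We then compress this category to a pointed one, where fiber functor theorems of Deligne and Etingof--Gelaki apply. The comparison of spectra is a formal adjunction argument. It adapts Balmer's description of the image of a map of spectra \cite[Theorem 1.7]{Balmer2}, and uses the idea of generating ideals by central objects, found in \cite{NPe} and \cite[Section 3.3]{Vashaw}.

Section \ref{s:app} contains applications. Among them is a converse to \cite[Theorem D]{Vashaw}.

\begin{introtheorem}[See Theorem \ref{t:hopf} and Example \ref{e:bw}]\label{C}
Let $H$ be a finite-dimensional Hopf algebra and $\bC=\modd(H)$. If $f$ is surjective, then $H$ is cosemisimple. Moreover:
\begin{enumerate}
\item If $H$ is quasitriangular, then $f$ is a homeomorphism if and only if $H$ is cosemisimple. In that case $H$ and $D(H)$ have the cohomology ring and the Balmer spectrum of a finite group.
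\item For a Benson--Witherspoon Hopf algebra $(\kk[G]\#\kk L)^*$, the map $f$ is a homeomorphism if and only if $p$ does not divide $|L|$.
\end{enumerate}
\end{introtheorem}

We do not obtain a classification for all non-braided categories; Remark \ref{r:open} states what is left.

\section{Preliminaries}\label{s:prelim}

\subsection{Finite tensor categories}\label{ss:ftc}

We follow the terminology of \cite{EGNO}. Tensor functors are exact. A \emph{tensor subcategory} is a full subcategory containing $\unit$ and closed under direct sums, subquotients, tensor products and duals. In a finite tensor category, projective and injective objects coincide, and the tensor product of a projective with any object is projective. Hence the category is semisimple if and only if $\unit$ is projective.

A tensor functor $T:\bA\to\bB$ between finite tensor categories has a right adjoint $R$, and rigidity gives the projection formula
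\begin{equation}\label{eq:proj}
R(T(W)\otimes X)\cong W\otimes R(X).
\end{equation}
Since $T$ is exact, $R$ preserves injectives. If $T$ preserves projectives, then $R$ is exact. We call $T$ \emph{surjective} if every object of $\bB$ is a subquotient of some $T(W)$. A surjective $T$ preserves projectives \cite[Theorem 2.5]{EO}, and by \cite[Lemma 6.2.4]{EGNO} it satisfies
\begin{equation}\label{eq:fp}
\FPdim(\bA)=\FPdim(R(\unit))\FPdim(\bB).
\end{equation}

Objects $X,Y$ of a braided category \emph{centralize} each other if $c_{Y,X}c_{X,Y}=\id$. The objects centralizing a given collection form a tensor subcategory. The objects centralizing everything form the \emph{M\"uger center}.

\subsection{Tensor triangular geometry}

The stable category $\st(\bA)$ is a rigid monoidal triangulated category. It consists of the compact objects of the compactly generated category $\St(\bA)=\st(\Ind\bA)$ \cite[Appendix A]{NVY3}. Thick ideals are two-sided, and $\langle X\rangle$ denotes the one generated by $X$.

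A proper thick ideal $\bP$ is \emph{prime} if $\bI\otimes\bJ\subseteq\bP$ implies $\bI\subseteq\bP$ or $\bJ\subseteq\bP$, for thick ideals $\bI,\bJ$. Equivalently, $X\otimes\st(\bA)\otimes Y\subseteq\bP$ implies $X\in\bP$ or $Y\in\bP$ \cite[Theorem 3.2.2]{NVY1}. If $\bA$ is braided, $X\otimes Y\in\bP$ already implies this. The closed subsets of the space $\Spc\st(\bA)$ of primes are the intersections of the supports
\[
V(X)=\{\bP: X\notin\bP\}.
\]
Every thick ideal is an intersection of primes \cite[Proposition 4.1.1]{NVY2}.

For a finite group $G$, we write $\Rep(G)$ for $\modd(\kk G)$ with its usual symmetry. By the Evens--Venkov theorem, $\cohom(G,\kk)$ is a finitely generated algebra and $\cohom(G,M)$ is a finite module over it for each $M\in\Rep(G)$. The space $\Proj\cohom(G,\kk)$ is empty when $|G|$ is invertible in $\kk$.

\begin{theorem}[\cite{BCR,Balmer1,BIK}]\label{t:groups}
There is a homeomorphism $\Spc\stmod(\kk G)\cong\Proj\cohom(G,\kk)$ taking $V(M)$ to the cohomological support of $M$. Thick ideals of $\stmod(\kk G)$ correspond to specialization-closed subsets. Localizing ideals of $\StMod(\kk G)$ correspond to arbitrary subsets, and each is generated by a set of objects.
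\end{theorem}

\subsection{The Drinfeld center}\label{ss:center}

For a braided $\bA$, the braiding and its inverse give tensor functors
\[
\iota_\pm:\bA\to\drin(\bA),\qquad \iota_+(X)=(X,c_{-,X}),\quad \iota_-(X)=(X,c_{X,-}^{-1}).
\]
Both are sections of the forgetful functor and equivalences onto tensor subcategories, and $\iota_+$ is braided. Their images intersect in the image of the M\"uger center.

We use the following facts about a finite tensor category $\bC$.
\begin{enumerate}
\item[(Z1)] The functor $F$ is surjective \cite{EO}. Its right adjoint $R$ is exact and faithful, $A:=R(\unit)$ is a commutative algebra in $\drin(\bC)$, and $R$ identifies $\bC$ with the category of right $A$-modules \cite[Proposition 6.1]{BN}, \cite[Section 8.8]{EGNO}. In particular $A$ is a simple right $A$-module.
\item[(Z2)] The category $\bA=\drin(\bC)$ is factorizable: $X\boxtimes Y\mapsto\iota_+(X)\otimes\iota_-(Y)$ is an equivalence $\bA\boxtimes\bA\to\drin(\bA)$ \cite[Proposition 8.6.3]{EGNO}.
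\item[(Z3)] For a tensor subcategory $\bE\subseteq\bC$, let $\drin_{\bE}(\bC)$ be the category of objects of $\bC$ with a half-braiding against the objects of $\bE$. It is a finite tensor category, and the restriction functor $\drin(\bC)\to\drin_{\bE}(\bC)$ is surjective. Indeed, this functor is dual to the inclusion $\bE\boxtimes\bC^{\rm op}\subseteq\bC\boxtimes\bC^{\rm op}$ with respect to the module category $\bC$, which is exact and indecomposable over both, and duals of inclusions are surjective \cite[Theorem 7.17.4]{EGNO}.
\item[(Z4)] The center $\drin(\bC)$ is semisimple if and only if $\bC$ is a fusion category of nonzero global dimension. For fusion categories this is \cite[Corollary 2.5.9, Theorem 2.6.7]{DSPS}. If $\drin(\bC)$ is semisimple, then $\unit=F(\unit)$ is projective, so $\bC$ is fusion. For $p=0$ the global dimension of a fusion category is never zero \cite[Theorem 2.3]{ENO}.
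\end{enumerate}

The next lemma is a form of Shimizu's computation of the composition factors of (co)ends \cite[Section 4]{Shimizu1}.

\begin{lemma}\label{l:filtration}
For $X\in\bC$, the object $FR(X)$ has a finite filtration whose subquotients have the form $S\otimes X\otimes (S')^*$ with $S,S'$ simple. For each simple $S$, the object $S\otimes X\otimes S^*$ occurs.
\end{lemma}

\begin{proof}
We have $FR(X)=\int_Y Y\otimes X\otimes Y^*$ \cite[Section 3.2]{Shimizu1}. Write $\bC\simeq\modd(\Lambda)$ for a finite-dimensional algebra $\Lambda$. By the universal property of the Deligne product, there is an exact functor from finite-dimensional $\Lambda$-bimodules to $\bC$ sending $\Hom_\kk(Y',Y)$ naturally to $Y\otimes X\otimes (Y')^*$. It has a left adjoint, so it preserves ends. Hence it sends $\Lambda=\int_Y\End_\kk(Y)$ to $FR(X)$. Apply it to a composition series of the bimodule $\Lambda$. The composition factors have the form $\Hom_\kk(S',S)$, and every $\End_\kk(S)$ is among them.
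\end{proof}

\subsection{\'Etale algebras and equivariantization}\label{ss:etale}

An algebra $B$ in a braided finite tensor category $\bA$ is \emph{\'etale} if it is commutative and separable. It is \emph{connected} if $\Hom(\unit,B)=\kk$. Let $B$ be \'etale, and let $\bA_B$ be its category of right modules. Each $M\in\bA_B$ is a direct summand of the free module $M\otimes B$. It follows that $M$ is projective in $\bA_B$ if and only if it is projective in $\bA$, and that $\bA_B$ is rigid. The algebra $\Hom(\unit,B)=\End_B(B)$ is therefore semisimple \cite[Theorem 4.3.1]{EGNO}, so $B$ is a product of connected \'etale algebras.

If $B$ is connected, $\bA_B$ is a finite tensor category, and $-\otimes B:\bA\to\bA_B$ is a surjective tensor functor whose right adjoint forgets the action. If in addition $B$ lies in the M\"uger center, then $\bA_B$ and this functor are braided. They are symmetric if $\bA$ is.

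Suppose $\Rep(G)$ is a tensor subcategory of the M\"uger center of $\bA$, and let $B=\kk[G]$ be the algebra of functions on $G$ with the translation action. Then $G$ acts by braided autoequivalences on the \emph{de-equivariantization} $\bB=\bA_B$, and $\bA\simeq\bB^G$. Conversely, if $G$ acts on a braided finite tensor category $\bB$, the M\"uger center of $\bB^G$ contains $\Rep(G)$, and the de-equivariantization is $\bB$ \cite[Theorem 4.18]{DGNO}. Both statements follow from the Barr--Beck theorem and hold in every characteristic. For the first, $-\otimes B$ is exact and faithful, and $B\otimes B\cong\prod_G B$ identifies descent data with equivariant structures. For the second, the forgetful functor $\bB^G\to\bB$ has the exact faithful right adjoint $X\mapsto\bigoplus_g g(X)$, with monad $-\otimes B$.

A right module $(M,\mu)$ over an \'etale algebra $B$ is \emph{local} if $\mu\, c_{B,M}c_{M,B}=\mu$. Schauenburg \cite[Corollary 4.5]{Schauenburg} proved that for a connected \'etale algebra $B$ in $\drin(\bC)$, the category of local $B$-modules in $\drin(\bC)$ is tensor equivalent to $\drin(\bC_B)$.

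\subsection{Symmetric categories}\label{ss:sym}

Let $\bE$ be a finite symmetric tensor category. The coend
\[
\cO(\bE)=\int^{X\in\bE}X^*\otimes X
\]
is a commutative Hopf algebra in $\bE$, the coordinate ring of the fundamental group \cite[Section 8]{Deligne1}. As an object, it is dual to $FR(\unit)$. Morphisms $\cO(\bE)\to\unit$ correspond to natural endomorphisms of the identity functor, and algebra maps correspond to monoidal ones. Similarly, $\drin(\bE)$ is the category of $\cO(\bE)$-modules in $\bE$, with $\iota_+(\bE)$ consisting of the modules on which $\cO(\bE)$ acts through its counit \cite[Section 8]{BV}.

Suppose $\omega$ is a symmetric tensor functor from $\bE$ to $\sVec$, or to $\Vect$ if $p=2$. Tannakian reconstruction \cite[Th\'eor\`eme 8.17]{Deligne1} gives $\bE\simeq\Rep(\Gamma,z)$. Here $\Gamma$ is the finite supergroup scheme with coordinate ring $\omega(\cO(\bE))$, the element $z\in\Gamma(\kk)$ is the parity automorphism of $\omega$, and $\Rep(\Gamma,z)$ consists of the representations on which $z$ acts by parity. Thus $z^2=1$, and $z=1$ if $p=2$.

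We need the existence of $\omega$ only for pointed categories. The cited results of Etingof--Gelaki cover all integral categories in which tensor products of simple objects are semisimple.

\begin{theorem}[\cite{Deligne2} for $p=0$, \cite{EG1} for $p>2$, \cite{EG2} for $p=2$]\label{t:fiber}
Suppose all simple objects of $\bE$ are invertible. If $p\neq2$, then $\bE$ has a symmetric tensor functor to $\sVec$. If $p=2$, it has one to the category $\bD$ of modules over $\kk[d]/(d^2)$, where $d$ is primitive and the $R$-matrix is $1\otimes1+d\otimes d$.
\end{theorem}

\section{Blocks of Drinfeld Centers and Balmer Spectra}\label{s:main}

In this section $\bC$ is a finite tensor category, $A$ is the algebra of (Z1), and $P$ is the projective cover of $\unit$ in $\drin(\bC)$.

\subsection{Comparing spectra along an adjunction}

We begin with a formal statement, to be applied both to $F$ and to inclusions of subcategories.

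\begin{proposition}\label{p:adj}
Let $T:\bA\to\bB$ be a tensor functor between finite tensor categories with right adjoint $R$, where $\bA$ is braided. Suppose that
\begin{enumerate}
\item[(a)] $T$ preserves projectives;
\item[(b)] $T(W)\otimes X\cong X\otimes T(W)$ for all $W\in\bA$ and $X\in\bB$;
\item[(c)] $TR(X)\in\langle X\rangle$ for all $X\in\bB$.
\end{enumerate}
Then $t:\bP\mapsto T^{-1}(\bP)$ is a homeomorphism from $\Spc\st(\bB)$ onto $V(R(\unit))$, and $t(V(X))=V(R(X\otimes X^*))$. If $t$ is surjective, then $T^{-1}$ is a bijection on thick ideals.
\end{proposition}

\begin{proof}
By (a), both $T$ and $R$ are exact and preserve projectives, so they induce triangulated functors of stable categories. By (b) and the objectwise test for primality, $T^{-1}(\bP)$ is prime. Since $t^{-1}(V(W))=V(T(W))$, the map $t$ is continuous.

Put $X^\flat=R(X\otimes X^*)$. The coevaluation $T(\unit)=\unit\to X\otimes X^*$ factors through the counit $T(X^\flat)\to X\otimes X^*$. By the zigzag identity, $X$ is a direct summand of $T(X^\flat)\otimes X$. With (c), this gives
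\begin{equation}\label{eq:flat}
\langle X\rangle=\langle T(X^\flat)\rangle .
\end{equation}
Hence each thick ideal $\bJ$ of $\st(\bB)$ is generated by $T(T^{-1}\bJ)$, so $T^{-1}$ is injective on thick ideals. Also $V(X)=t^{-1}(V(X^\flat))$. Thus $t$ is a homeomorphism onto its image, and the case $X=\unit$ shows that the image lies in $V(R(\unit))$.

Conversely, let $\bQ$ be a prime of $\st(\bA)$ with $R(\unit)\notin\bQ$. Define a thick ideal
\[
\bP=\{X: R(U\otimes X\otimes U')\in\bQ\text{ for all }U,U'\in\bB\}.
\]
By (b) and \eqref{eq:proj}, we have $T(W)\in\bP$ if and only if $W\otimes R(U\otimes U')\in\bQ$ for all $U,U'$. This holds if $W\in\bQ$, and the case $U=U'=\unit$ shows that it forces $W\in\bQ$. So $T^{-1}(\bP)=\bQ$, and $\bP$ is proper. If $\bI\otimes\bJ\subseteq\bP$, then $T^{-1}\bI\otimes T^{-1}\bJ\subseteq\bQ$, so one factor, say $T^{-1}\bI$, lies in $\bQ$. Then $\bI\subseteq\bP$ by \eqref{eq:flat}. Therefore $\bP$ is prime and $t(\bP)=\bQ$.

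Any $R(Y)$ is a summand of $RTR(Y)\cong R(Y)\otimes R(\unit)$. So $V(X^\flat)$ lies in the image of $t$, and hence equals $t(V(X))$. Finally, if $t$ is surjective, then $T^{-1}$ is surjective on thick ideals, because each is an intersection of primes.
\end{proof}

\begin{corollary}\label{c:criterion}
The map $f$ is a homeomorphism onto $V(A)$, and the following are equivalent: $f$ is surjective; $f$ is a homeomorphism; $\unit\in\langle A\rangle$; $\bC$ has Property (*).
\end{corollary}

\begin{proof}
Proposition \ref{p:adj} applies to $F$ by (Z1) and Lemma \ref{l:filtration}. Since $\langle A\rangle$ is an intersection of primes, the first three conditions are equivalent. Property (*) implies that $f$ is surjective by \cite[Theorem B]{Vashaw}.

Suppose $\unit\in\langle A\rangle$, and let $W\in\Ind(\drin(\bC))$ have $F(W)$ projective. The functor $R$ and formula \eqref{eq:proj} extend to ind-objects. The extension of $R$ preserves projectives, since these are direct sums of projectives of finite length. So $W\otimes A\cong RF(W)$ is projective. The objects $U\in\st(\drin(\bC))$ with $W\otimes U$ projective form a thick ideal. It contains $A$, hence $\unit$, so $W$ is projective.
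\end{proof}

\subsection{Block subcategories}

\begin{definition}
A tensor subcategory $\bS$ of a finite tensor category $\bA$ is a \emph{block subcategory} if it contains a nonzero projective object of $\bA$.
\end{definition}

\begin{lemma}\label{l:block}
Let $\bS\subseteq\bA$ be a block subcategory. Then $\bA=\bS\oplus\bS^\perp$, where $\bS^\perp$ consists of the objects with no composition factor in $\bS$. In particular $\bS$ contains the projective cover of $\unit$. The projection $\pi:\bA\to\bS$ is left and right adjoint to the inclusion, and $\pi(W\otimes X)\cong W\otimes\pi(X)$ for $W\in\bS$.
\end{lemma}

\begin{proof}
Let $Q\in\bS$ be nonzero and projective in $\bA$. Each $X\in\bS$ is a quotient of $Q^*\otimes Q\otimes X$ and a subobject of $Q\otimes Q^*\otimes X$. So its projective cover and injective hull in $\bA$ lie in $\bS$. Hence $\Ext^1$ vanishes in both directions between a simple object in $\bS$ and one outside $\bS$. This gives the decomposition and the adjunctions. The last assertion is \eqref{eq:proj}.
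\end{proof}

\begin{proposition}\label{p:spectrum}
Let $\bA$ be a braided finite tensor category with a block subcategory $\Rep(G)$, where $G$ is a finite group.
\begin{enumerate}
\item We have $\Ext^\bullet_\bA(\unit,\unit)=\cohom(G,\kk)$, and every $\Ext_\bA^\bullet(X,Y)$ is a finite module over this ring.
\item Intersection with $\stmod(\kk G)$ is a bijection on thick ideals and induces a homeomorphism $\Spc\st(\bA)\cong\Proj\cohom(G,\kk)$. It takes $V(X)$ to the support of the $G$-module $\pi(X\otimes X^*)$.
\item Intersection with $\StMod(\kk G)$ is a bijection from the localizing ideals of $\St(\bA)$ to those of $\StMod(\kk G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{l:block}, a projective resolution of $\unit$ in $\Rep(G)$ is also one in $\bA$. Thus $\Ext^\bullet_\bA(X,Y)\cong\cohom(G,\pi(Y\otimes X^*))$, and the Evens--Venkov theorem applies.

(2) The inclusion of $\Rep(G)$ satisfies the hypotheses of Proposition \ref{p:adj}, because $\pi(X)$ is a summand of $X$. Since $\pi(\unit)=\unit$, the map $t$ is surjective. Now use Theorem \ref{t:groups}.

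(3) The decomposition in Lemma \ref{l:block} extends to $\St(\bA)$. Let $\bI$ be a localizing ideal of $\StMod(\kk G)$. Let $\bI_{\min}$ be the localizing ideal of $\St(\bA)$ that it generates, and put
\[
\bI_{\max}=\{X:\pi(X\otimes Y)\in\bI\text{ for all }Y\in\bA\}.
\]
This is a localizing ideal whose intersection with $\StMod(\kk G)$ is $\bI$. Every localizing ideal with that intersection lies between $\bI_{\min}$ and $\bI_{\max}$. It remains to show that these two are equal.

Let $X\in\bI_{\max}$. As $\bI_{\min}$ is generated by a set, there is a triangle $X'\to X\to X''\to\Sigma X'$ with $X'\in\bI_{\min}$ and $\Hom(\bI_{\min},X'')=0$ \cite[Section 7.2]{Krause}. Then $X''\in\bI_{\max}$, so $M=\pi(X''\otimes Y^*)$ lies in $\bI$ for each $Y\in\bA$. In $\St(\bA)$ we get
\[
\Hom(M,M)=\Hom(M,X''\otimes Y^*)=\Hom(M\otimes Y,X'')=0.
\]
Hence $M=0$, and $\Hom(Y,X'')=\Hom(\unit,M)=0$. This holds for every compact $Y$, so $X''=0$ and $X\in\bI_{\min}$.
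\end{proof}

\subsection{Construction of the finite group}

\begin{proposition}\label{p:symmetric}
Let $\bE$ be a finite symmetric tensor category such that $\iota_+(\bE)$ is a block subcategory of $\drin(\bE)$. Then $\bE\simeq\Rep(\Gamma,z)$ for a finite group $\Gamma$ and a central element $z$ with $z^2=1$, where $z=1$ if $p=2$.
\end{proposition}

\begin{proof}
Write $\cO=\cO(\bE)$, with multiplication $m$, comultiplication $\Delta$, counit $\epsilon$ and antipode $S$. A \emph{normalized integral} is a morphism $\lambda:\unit\to\cO$ such that $m(\id\otimes\lambda)=\lambda\epsilon$ and $\epsilon\lambda=\id$.

\emph{Step 1: $\cO$ has a normalized integral, and is \'etale.} View $\drin(\bE)$ as the category of $\cO$-modules. For $X\in\bE$, composition with $\epsilon$ is a bijection
\[
\Hom_{\cO}(\iota_+\unit,\iota_+X)=\Hom_\bE(\unit,X)\longrightarrow\Hom_{\cO}(\cO,\iota_+X).
\]
By Lemma \ref{l:block}, $\epsilon$ is therefore the projection of the module $\cO$ onto its direct summand $\pi(\cO)$. A module splitting of $\epsilon$ is a normalized integral $\lambda$. Then $(\id\otimes S)\Delta\lambda$ is a separability element. This is the calculation in Maschke's theorem for Hopf algebras, which is valid in any symmetric monoidal category.

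\emph{Step 2: normalized integrals pass to quotients.} Let $T:\bE\to\bE_1$ be a surjective symmetric tensor functor to a finite symmetric tensor category. There is a canonical Hopf algebra map $q:T(\cO)\to\cO(\bE_1)$. Its image contains the image of $Y^*\otimes Y\to\cO(\bE_1)$ whenever $Y=T(X)$. By dinaturality, the latter image can only shrink when $Y$ is replaced by a subquotient. So $q$ is an epimorphism, and $q\,T(\lambda)$ is a normalized integral of $\cO(\bE_1)$. As in Step 1, $\cO(\bE_1)$ is \'etale.

\emph{Step 3: $\bE$ has a pointed quotient.} If $\bE$ contains a connected \'etale algebra $B\not\cong\unit$, pass to $\bE_B$, and repeat. By \eqref{eq:fp}, each step divides the Frobenius--Perron dimension by $\FPdim(B)\geq2$, so the process stops. We obtain a surjective symmetric tensor functor $\bE\to\bE_1$, where $\unit$ is the only connected \'etale algebra in $\bE_1$. By Step 2,
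\[
\cO(\bE_1)\cong\unit\times\dots\times\unit
\]
as an algebra. Let $X\in\bE_1$ be simple. By Lemma \ref{l:filtration}, $X\otimes X^*$ is a subquotient of $\cO(\bE_1)^*$, so it is a direct sum of copies of $\unit$. Since $\Hom(\unit,X\otimes X^*)=\kk$, the object $X$ is invertible.

\emph{Step 4: $\bE$ has a fiber functor.} Apply Theorem \ref{t:fiber} to $\bE_1$. If $p\neq2$, we get a symmetric tensor functor to $\sVec$. If $p=2$, we get one to $\bD$, and we claim it lands in the subcategory $\Vect$ where $d=0$.

Otherwise some object in its image contains the regular module, so the functor is surjective. As in Step 2, $\cO(\bD)$ is then a quotient algebra of $\unit\times\dots\times\unit$, and so has the same form. Hence $\Hom(\cO(\bD),\unit)$ is spanned by algebra maps. This says that $\End(\id_\bD)=\kk[d]/(d^2)$ is spanned by grouplike elements. But $1+ad$ is grouplike only for $a=0$, a contradiction.

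\emph{Step 5: the group is finite and constant.} Let $\omega$ be the resulting functor on $\bE$. Then $\bE\simeq\Rep(\Gamma,z)$, where $\Gamma$ has coordinate ring $\omega(\cO)$. By Step 1 this is a separable algebra in a semisimple category. Its module category is thus semisimple, and it has no nonzero nilpotent homogeneous ideal. Its odd part generates such an ideal, so $\omega(\cO)$ is purely even and reduced. Hence $\Gamma$ is a finite group. Conjugation by $z$ is the parity operator on $\omega(\cO)$, so $z$ is central.
\end{proof}

\begin{theorem}\label{t:tannakian}
Suppose $c_{P,P}^2=\id$. Then the tensor subcategory of $\drin(\bC)$ generated by $P$ is a block subcategory, and it is braided equivalent to $\Rep(G)$ for a finite group $G$.
\end{theorem}

\begin{proof}
Put $\bA=\drin(\bC)$, and let $\bE$ be the tensor subcategory generated by $P$. It is a block subcategory by definition. The centralizer of $P$ contains $P$, hence $\bE$. So the centralizer of $\bE$ contains $P$, hence $\bE$. Thus $\bE$ is symmetric.

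By (Z2), the object $\iota_+(P)\otimes\iota_-(P)$ is projective in $\drin(\bA)$. By (Z3), its restriction $Q$ to $\drin_\bE(\bA)$ is projective. Against objects of $\bE$, the half-braidings of $\iota_+(P)$ and $\iota_-(P)$ both equal the symmetry of $\bE$. So $Q$ is the object $\iota_+(P\otimes P)$ of $\drin(\bE)$. Now $\drin(\bE)$ is a full subcategory of $\drin_\bE(\bA)$ closed under subquotients, and hence $Q$ is projective in $\drin(\bE)$.

Proposition \ref{p:symmetric} gives $\bE\simeq\Rep(G,z)$ for a finite group $G$. The central element $z$ has order invertible in $\kk$, so it acts by a scalar on the indecomposable object $P$. The scalar is $1$, since $P$ maps onto $\unit$. As $P$ generates $\bE$, we conclude that $z=1$.
\end{proof}

\subsection{The image of $f$}

\begin{theorem}\label{t:image}
Suppose $\drin(\bC)$ has a block subcategory $\Rep(G)$, as it does when $c_{P,P}^2=\id$. Identify $\Spc\st(\drin(\bC))$ with $\Proj\cohom(G,\kk)$ by Proposition \ref{p:spectrum}. Then $\pi(A)$ is isomorphic to the $G$-module $\kk[G/K]$ of functions on $G/K$, for some subgroup $K$. For any such $K$, the following hold.
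\begin{enumerate}
\item The map $f$ is a homeomorphism from $\Spc\st(\bC)$ onto the image of $\Proj\cohom(K,\kk)\to\Proj\cohom(G,\kk)$.
\item For $p>0$, the map $f$ is surjective if and only if $K$ contains a conjugate of every elementary abelian $p$-subgroup of $G$.
\item The unit $\unit$ is a summand of $A$ if and only if $[G:K]$ is nonzero in $\kk$.
\end{enumerate}
\end{theorem}

\begin{proof}
The object $A_0=\pi(A)$ is the largest subobject of $A$ in $\Rep(G)$, so it is a subalgebra. It is thus an ordinary commutative algebra with a $G$-action. Let $I\subseteq A_0$ be a $G$-stable ideal. The image $IA$ of $I\otimes A\to A$ is a right $A$-submodule, and Lemma \ref{l:block} gives $\pi(IA)=IA_0=I$. By (Z1), $IA$ is $0$ or $A$, so $I$ is $0$ or $A_0$. Hence $A_0$ is reduced and $G$ permutes its primitive idempotents transitively. That is, $A_0\cong\kk[G/K]$.

The object $A_0$ is a summand of $A$. Conversely, $A$ is an $A_0$-module, so it is a summand of $A\otimes A_0$ in $\drin(\bC)$. Thus $V(A)=V(A_0)$. By Corollary \ref{c:criterion}, $f$ is a homeomorphism onto the cohomological support of $\kk[G/K]$.

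For $\zeta\in\cohom(G,\kk)$, the class $\zeta\otimes\kk[G/K]$ is induced from the restriction of $\zeta$ to $K$, and it vanishes exactly when that restriction does. So the support is the zero set of the kernel of restriction. Since $\cohom(K,\kk)$ is finite over $\cohom(G,\kk)$, this proves (1).

By Quillen's stratification \cite{Quillen}, $\Proj\cohom(G,\kk)$ is a disjoint union of nonempty strata indexed by conjugacy classes of nontrivial elementary abelian $p$-subgroups. The image in (1) is the union of the strata represented by subgroups of $K$. This gives (2). Finally, $\unit$ is a summand of $A$ if and only if it is a summand of $\kk[G/K]$, which gives (3).
\end{proof}

\subsection{The braided categories for which $f$ is a homeomorphism}

\begin{lemma}\label{l:deequiv}
Let $\bC$ be braided, let $\Rep(G)$ be a tensor subcategory of its M\"uger center, and let $\bB$ be the de-equivariantization. Then $\iota_+(\Rep(G))$ is a block subcategory of $\drin(\bC)$ if and only if $\bB$ is a fusion category of nonzero global dimension.
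\end{lemma}

\begin{proof}
Let $B=\iota_+(\kk[G])$, a connected \'etale algebra in $\drin(\bC)$. Since $\kk[G]$ is projective in $\Rep(G)$, Lemma \ref{l:block} shows that $\iota_+(\Rep(G))$ is a block subcategory if and only if $B$ is projective in $\drin(\bC)$. By Section \ref{ss:etale}, this holds if and only if $B$ is projective in $\drin(\bC)_B$.

We check that the local modules form a direct summand of $\drin(\bC)_B$. A module $(M,\mu)$ has a second right action $\mu'=\mu\, c_{B,M}c_{M,B}$, and
\[
\mu'(\mu\otimes\id_B)=\mu(\mu'\otimes\id_B)(\id_M\otimes c_{B,B}).
\]
So $M$ is functorially a right $B\otimes B$-module. The algebra $B\otimes B$ lies in $\iota_+(\Rep(G))$, where it is the commutative algebra $\kk[G\times G]$. The characteristic function of the diagonal is a $G$-invariant idempotent. It acts by a natural $B$-linear idempotent on $M$, which is the identity exactly when $\mu=\mu'$. This gives the decomposition.

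The module $B$ is the unit of the category of local modules, which is $\drin(\bB)$ by Schauenburg's theorem. So $B$ is projective in $\drin(\bC)_B$ if and only if $\drin(\bB)$ is semisimple. Now apply (Z4).
\end{proof}

\begin{theorem}\label{t:main}
For a braided finite tensor category $\bC$, the following are equivalent.
\begin{enumerate}
\item The map $f$ is surjective.
\item The map $f$ is a homeomorphism.
\item The category $\bC$ has Property (*).
\item Every $W\in\drin(\bC)$ with $F(W)$ projective is projective.
\item There is a braided equivalence $\bC\simeq\bB^G$, where $G$ is a finite group acting by braided autoequivalences on a braided fusion category $\bB$ of nonzero global dimension.
\item The unit $\unit$ is a direct summand of $A$.
\end{enumerate}
In (5), one may take $\Rep(G)$ to be the tensor subcategory of $\bC$ generated by the projective cover of $\unit$.
\end{theorem}

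\begin{proof}
By Corollary \ref{c:criterion}, conditions (1)--(3) are equivalent and follow from (6). Clearly (3) implies (4).

(4) $\Rightarrow$ (5). Let $Q$ be a nonzero projective object of $\bC$. By (4), both $\iota_+(Q)$ and $\iota_-(Q)$ are projective. So $\iota_+(\bC)$ and $\iota_-(\bC)$ are block subcategories of $\drin(\bC)$, and both contain $P$ by Lemma \ref{l:block}. Hence $P=\iota_+(P_0)$ for an object $P_0$ of the M\"uger center. Since $\iota_+(\bC)$ is a direct summand of $\drin(\bC)$, the object $P_0$ is the projective cover of $\unit$ in $\bC$.

As $\iota_+$ is braided, $c_{P,P}^2=\id$. By Theorem \ref{t:tannakian}, $P_0$ generates a subcategory $\Rep(G)$ of the M\"uger center, and $\iota_+(\Rep(G))$ is a block subcategory. We have $\bC\simeq\bB^G$ for the de-equivariantization $\bB$. By Lemma \ref{l:deequiv}, $\bB$ is fusion of nonzero global dimension.

(5) $\Rightarrow$ (6). By Lemma \ref{l:deequiv}, $\iota_+(\Rep(G))$ is a block subcategory of $\drin(\bC)$. So is the larger category $\iota_+(\bC)$. The component of $A$ in $\iota_+(\bC)$ represents the functor
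\[
X\longmapsto\Hom(\iota_+X,R(\unit))=\Hom_\bC(X,\unit).
\]
This component is therefore $\unit$.
\end{proof}

\begin{corollary}\label{c:main}
Let $\bC\simeq\bB^G$ be as in Theorem \ref{t:main}(5). Then Proposition \ref{p:spectrum} applies to both $\bC$ and $\drin(\bC)$. In particular both have finitely generated cohomology, with cohomology ring $\cohom(G,\kk)$, and
\[
\Spc\st(\bC)\cong\Spc\st(\drin(\bC))\cong\Proj\cohom(G,\kk).
\]
Their thick and localizing ideals are classified by the specialization-closed subsets and the arbitrary subsets of this space, respectively. If $p=0$, the conditions of Theorem \ref{t:main} hold if and only if $\bC$ is semisimple.
\end{corollary}

\begin{proof}
By Lemma \ref{l:deequiv}, $\iota_+(\Rep(G))$ is a block subcategory of $\drin(\bC)$. Since $F$ preserves projectives, $\Rep(G)$ is a block subcategory of $\bC$. Now use Proposition \ref{p:spectrum} and Theorem \ref{t:groups}.

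If $p=0$, then $\unit$ is projective in $\Rep(G)$, hence in $\bC$, so $\bC$ is semisimple. Conversely, by (Z4) a braided fusion category in characteristic zero satisfies (5) with $G$ trivial.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Symmetric and non-degenerate categories}

At the two extremes for the M\"uger center, the classification takes the following form.

\begin{corollary}
Let $\bC$ be a braided finite tensor category.
\begin{enumerate}
\item If $\bC$ is symmetric, then $f$ is a homeomorphism if and only if $\bC\simeq\Rep(\Gamma,z)$ for a finite group $\Gamma$.
\item If $\bC$ has trivial M\"uger center, then $f$ is a homeomorphism if and only if $\bC$ is a fusion category of nonzero global dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), Theorem \ref{t:main}(4) makes $\iota_+(\bC)$ a block subcategory, so Proposition \ref{p:symmetric} applies. Conversely, $\Rep(\Gamma,z)$ is an equivariantization by $\Gamma/\langle z\rangle$ of $\Vect$ if $z=1$, and of $\sVec$ if $z\neq1$. In the latter case $p\neq2$, so the global dimension $2$ is nonzero. In (2), the group $G$ of Theorem \ref{t:main}(5) must be trivial.
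\end{proof}

\subsection{Categories Morita equivalent to a finite group}

Every subgroup can occur in Theorem \ref{t:image}. Given $K\leq G$, put $B=\kk[G/K]$, and let $\bC$ be the finite tensor category of $B$-bimodules in $\Rep(G)$. There is a braided equivalence $\drin(\Rep(G))\simeq\drin(\bC)$ under which $F(W)=W\otimes B$ \cite[Theorem 3.3]{Schauenburg}. By Lemma \ref{l:deequiv} with $\bB=\Vect$, this center has the block subcategory $\Rep(G)$.

For $W\in\Rep(G)$, the left and right actions of $B$ on $W\otimes B$ agree. Therefore
\[
\Hom_G(W,\pi(A))=\Hom_\bC(W\otimes B,B)=\Hom_G(W,B),
\]
and $\pi(A)\cong\kk[G/K]$.

\begin{example}
Let $p>0$, let $G$ be cyclic of order $p^2$, and let $K$ be its subgroup of order $p$. By Theorem \ref{t:image}, $f$ is a homeomorphism, but $\unit$ is not a summand of $A$. So the implication (2) $\Rightarrow$ (6) of Theorem \ref{t:main} fails without a braiding.
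\end{example}

\subsection{Hopf algebras}

The necessity of cosemisimplicity is a special case of a statement about module categories.

\begin{proposition}\label{p:module}
Let $\bC$ be a finite tensor category with an indecomposable semisimple module category $\bN$. If $f$ is surjective, then the dual category $\bC^*_\bN$ is semisimple. If $p=0$, then $f$ is surjective if and only if $\bC$ is semisimple.
\end{proposition}

\begin{proof}
The centers of $\bC$ and $\bC^*_\bN$ are equivalent \cite[Section 7.16]{EGNO}. The forgetful functor of the latter becomes $F':\drin(\bC)\to\bC^*_\bN$, $W\mapsto W\otimes-$. Let $R'$ be its right adjoint and $A'=R'(\unit)$. By \cite[Section 3]{Shimizu2}, the object $F(A')$ represents the functor
\[
X\longmapsto\Nat(X\otimes-,\id_\bN)=\bigoplus_{N}\Hom_\bN(X\otimes N,N),
\]
where $N$ runs over the simple objects of $\bN$. This functor is exact, so $F(A')$ is injective, hence projective.

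If $f$ is surjective, then $A'$ is projective by Corollary \ref{c:criterion}. So $F'(A')$ is projective by (Z1). But $\unit=F'(\unit)$ is a summand of $F'R'F'(\unit)=F'(A')$. Thus $\bC^*_\bN$ is semisimple.

If $p=0$, then (Z4) shows that semisimplicity of $\bC^*_\bN$, of $\drin(\bC)$, and of $\bC$ are equivalent. When these hold, both spectra are empty.
\end{proof}

\begin{theorem}\label{t:hopf}
Let $H$ be a finite-dimensional Hopf algebra, and consider $f:\Spc\stmod(H)\to\Spc\stmod(D(H))$.
\begin{enumerate}
\item If $f$ is surjective, then $H$ is cosemisimple.
\item If $H$ is unimodular or quasitriangular, or if $p=0$, then $f$ is a homeomorphism if and only if $H$ is cosemisimple.
\item If $H$ is cosemisimple and quasitriangular, then $\modd(H)\simeq\bB^G$ as in Theorem \ref{t:main}(5). Consequently $\cohom(H,\kk)\cong\cohom(D(H),\kk)\cong\cohom(G,\kk)$, and both spectra are $\Proj\cohom(G,\kk)$.
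\end{enumerate}
\end{theorem}

\begin{proof}
The dual of $\modd(H)$ with respect to $\Vect$ is $\modd(H^*)$ as an abelian category. So (1) follows from Proposition \ref{p:module}.

For (2), let $H$ be cosemisimple. If $H$ is unimodular, it has Property (*) by \cite[Section 3.2]{Vashaw}. If $H$ is quasitriangular, it is unimodular by a theorem of Gelaki recalled there. If $p=0$, then $D(H)$ is semisimple by (Z4), and Property (*) is automatic. In each case Corollary \ref{c:criterion} shows that $f$ is a homeomorphism.

Part (3) follows from (2), Theorem \ref{t:main} and Corollary \ref{c:main}.
\end{proof}

\begin{example}\label{e:bw}
Let a finite group $L$ act on a finite group $G$ of order divisible by $p$, and let $H=(\kk[G]\#\kk L)^*$. Evaluation at the identity of $G$ maps the algebra $H^*$ onto $\kk L$. So $H$ is not cosemisimple when $p$ divides $|L|$, and then $f$ is not surjective. Hence the condition $p\nmid|L|$, which is sufficient for $f$ to be a homeomorphism by \cite[Theorem D]{Vashaw}, is also necessary.
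\end{example}

\begin{remark}\label{r:open}
Two natural statements about non-braided categories are not proved here.

First, we expect that in characteristic zero $f$ is surjective only when $\bC$ is semisimple. We have shown this when $\bC$ is braided or has a semisimple module category.

Second, Theorem \ref{t:hopf} decides when $f$ is a homeomorphism for every finite-dimensional Hopf algebra except a cosemisimple, non-unimodular one in positive characteristic. Kaplansky's fifth conjecture predicts that no such Hopf algebra exists; see \cite[Section 3.2]{Vashaw}.
\end{remark}

\end{document}
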